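# Local quenches in quantum spin chains at zero temperature: subsystem equilibration without a large effective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the antiferromagnetic spin-1/2 Heisenberg ring equilibrates locally when any local perturbation is switched off at zero temperature. Every state with bounded excitation energy is, on a given subsystem and for most times, close to the ground state. The time required does not grow with the system size, and nothing is assumed about the effective dimension or the energy gaps. On the infinite chain the convergence holds without a time average. We also prove that frustration can destroy this behavior. Near the Majumdar-Ghosh point, an arbitrarily weak local quench leaves the mean subsystem trace distance near 0.30 on all large even rings, although the local magnetization stays small.

## I. Introduction

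A finite isolated quantum system returns arbitrarily close to its initial state. It can therefore equilibrate only in the sense that small subsystems spend most of their time near a fixed state. The general theorems to this effect [1–3] require a large effective dimension and a bound on the degeneracy of the energy gaps. Reimann and Kastner [4] allow one heavily populated level, provided all other populations are small. Farrelly, Brandão and Cramer [5] treat local quenches at positive temperature, again under a hypothesis on the gaps.

A local quench from a ground state injects a bounded amount of energy, and these theorems do not decide what happens. Diez, Chancellor, Haas, Campos Venuti and Zanardi [6] studied the question numerically on $J_1$–$J_2$ rings of 16 spins. They found that some weak quenches equilibrate and others do not. Their data cannot show which outcomes survive in large systems.

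Relaxation has been proved without spectral hypotheses in quadratic models [7, 8], which also give counterexamples to thermalization after a local quench [9]. For interacting chains, ergodicity is known along almost every space-time ray [10], but this says nothing about a subsystem at rest. The rigorous results [11–13] on the Heisenberg antiferromagnet concern static and imaginary-time correlations. We know of no proof of real-time relaxation to its ground state.

Here we settle the question of Ref. [6] for large rings in two regimes. At $J_2=0$ the subsystem always equilibrates, whatever the strength and form of the perturbation that is removed (Theorem 1). Near $J_2=1/2$ a weak field quench does not equilibrate (Theorem 2).

The first result is the harder one. The chain is gapless and interacting, and the initial state may contain infinitely many soft excitations. We avoid describing these excitations. Instead we show that any late-time state is invariant under each higher conserved charge in turn. These invariances force translation invariance, and a translation invariant state of finite energy must be the ground state.

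## II. Preliminaries

The evolution Hamiltonian on a ring of $N$ spins is
$$
H=\sum_{x=1}^N\left(\boldsymbol S_x\cdot\boldsymbol S_{x+1}+J_2\,\boldsymbol S_x\cdot\boldsymbol S_{x+2}\right),
$$
with lowest eigenvalue $E_0$. In a local quench the initial state $\psi_0$ is a ground state of $H+V$, where $V$ is local. Ref. [6] takes $V=-hS^z_S$, with $S^z_S$ the total $z$ spin of a block $S$ of $N_S$ adjacent sites. By the variational principle, the excitation energy satisfies
$$
\langle\psi_0|H|\psi_0\rangle-E_0\le 2\|V\|. \tag{1}
$$

As in Ref. [6], we monitor the trace distance, the local magnetization and the Loschmidt echo,
$$
D_S(t)=\|\rho_S(t)-\overline{\rho_S}\|_1,\qquad m_S(t)=\frac{\langle S_S^z(t)\rangle}{N_S},\qquad \mathcal L(t)=|\langle\psi_0|e^{-iHt}|\psi_0\rangle|^2 .
$$
The bar is the infinite time average, $\|O\|_1=\frac12\mathrm{tr}|O|$, and $\|\cdot\|$ is the operator norm. The effective dimension is $1/\overline{\mathcal L}$. Except in Sec. IV B, we set $J_2=0$.

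*States of finite energy:* Let $e_0$ be the ground state energy per site. For a finite interval $I$, put
$$
\varepsilon_x=\boldsymbol S_x\cdot\boldsymbol S_{x+1}-e_0,\qquad H_I=\sum_{x\in I}\varepsilon_x .
$$
Ground state energies of open chains are additive up to one bond, of norm $3/4$. Hence
$$
|\min\operatorname{spec}H_I|\le2,\qquad |E_0-Ne_0|\le 2. \tag{2}
$$

A state $\phi$ of the infinite chain is a positive normalized functional on the norm closure of the local operators. Convergence of states means convergence of all local expectation values. In this topology the state space is compact and metrizable. We write $\alpha_t$ for the Heisenberg evolution, $\tau$ for the right shift, and
$$
\mathcal F_E=\{\phi:\ \phi(H_I)\le E\text{ for all }I\}.
$$
A state has *finite energy* if it lies in some $\mathcal F_E$.

By Eq. (2), a ring state of excitation energy $\mathcal E$ has $\langle H_I\rangle\le\mathcal E+4$ on every arc. Conversely, restricting $\phi\in\mathcal F_E$ to $N$ sites gives a ring state of excitation energy at most $E+4$. Evolve this state on the ring and let $N\to\infty$. The Lieb-Robinson bound [14] gives
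$$
\phi\circ\alpha_t\in\mathcal F_{E+8}\quad\text{for all }t. \tag{3}
$$

*The ground state:* We need one static fact. The Appendix derives it from the random-cluster theorem of Ref. [12].

**Lemma 1.** *There is exactly one $\tau^2$-invariant state $\omega$ with $\omega(\varepsilon_0+\varepsilon_1)=0$.*

Thus $\omega$ is the limit of the ground states of even rings, and it is invariant under translations and spin rotations. Its density matrix on $S$ is denoted $\omega_S$.

*Conserved charges:* Let $P_x=2\boldsymbol S_x\cdot\boldsymbol S_{x+1}+\frac12$ be the swap of sites $x$ and $x+1$. On local operators define
$$
\delta_2=i\sum_x[P_x,\cdot\,],\qquad \delta_B=i\sum_x x\,[P_x,\cdot\,],\qquad \delta_{n+1}=[\delta_B,\delta_n].
$$
This is the standard boost construction [15]. Each $\delta_n$ is generated by a Hermitian, translation invariant, finite-range charge, and $[\delta_n,\delta_m]=0$. We write $\alpha^{(n)}_t=e^{t\delta_n}$, so that $\alpha_t^{(2)}=\alpha_{2t}$.

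Each of these flows obeys a Lieb-Robinson bound. Evolved local operators therefore have exponential tails, and the derivations and their commutation relations extend to them. The following lemma is also proved in the Appendix.

**Lemma 2.** *If a state $\nu$ satisfies $\nu(\delta_nA)=0$ for all local $A$ and all $n\ge3$, then $\nu$ is translation invariant.*

## III. Energy Bounds at Large Distances

The energy of an interval can be negative by an amount of order one. We now show that this amount vanishes when the edges are smoothed. This is a weak lattice analogue of the energy inequalities of conformal field theory [16].

**Lemma 3.** *There is a bounded function $\eta\ge0$ on $(0,1]$, with $\eta(r)\to0$ as $r\to0$, such that for all finitely supported $g_x\ge0$,*
$$
\sum_xg_x\varepsilon_x\ \ge\ -\sum_{x:\,g_x\ne g_{x-1}}|g_x-g_{x-1}|\;\eta\!\left(\frac{|g_x-g_{x-1}|}{g_x+g_{x-1}}\right). \tag{4}
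$$

*Proof.* We use reflection positivity [17] and a chessboard argument [18]. Let $\mu(g)$ be the lowest eigenvalue of $\sum g_x\varepsilon_x$ on a ring of even length $N$. Cut the ring through two opposite bonds. Let $g^L$ and $g^R$ be the couplings obtained by keeping these two bonds and one half of the ring, and mirroring that half.

A rotation by $\pi$ about the $y$ axis turns each spin operator of the right half into minus its complex conjugate. Write the ground state as a matrix $c$ between the two halves. The cut bonds then contribute nonnegative multiples of $-\mathrm{tr}(c^\dagger XcX)$, where $X$ is a spin component. With $c_L=(cc^\dagger)^{1/2}$ and $c_R=(c^\dagger c)^{1/2}$, the polar decomposition and the Cauchy-Schwarz inequality give
$$
2\,\mathrm{tr}(c^\dagger XcX)\le \mathrm{tr}(c_LXc_LX)+\mathrm{tr}(c_RXc_RX).
$$
Using $c_L$ and $c_R$ as trial states, we find $2\mu(g)\ge\mu(g^L)+\mu(g^R)$.

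Let $\mu_N(a,b)=\mu(a,b,a,b,\dots)/N$ and
$$
\Phi(g)=\mu(g)-\sum_x\mu_N(g_{x-1},g_x).
$$
Then $2\Phi(g)\ge\Phi(g^L)+\Phi(g^R)$. Minimize $\Phi$ over couplings with values in a given finite set. Both reflections of a minimizer are minimizers. Reflecting at the end of an alternating stretch doubles the stretch or fills the ring, so some minimizer is alternating. Since $\Phi$ vanishes on alternating couplings, $\Phi\ge0$.

Now define
$$
\eta(r)=-\frac1{4r}\min_\nu\ \nu\big(\varepsilon_0+\varepsilon_1+r(\varepsilon_0-\varepsilon_1)\big),
$$
where $\nu$ runs over $\tau^2$-invariant states. Taking limits of two-periodic ring ground states gives
$$
\liminf_N\mu_N(a,b)\ge-|a-b|\,\eta\!\left(\frac{|a-b|}{a+b}\right)\quad(a\ne b),\qquad \mu_N(a,a)\to0 .
$$
Thus $\Phi\ge0$ yields Eq. (4) as $N\to\infty$.

Finally, let $\nu_r$ be a minimizer in the definition of $\eta(r)$. Eq. (2) gives $\nu_r(\varepsilon_0+\varepsilon_1)\ge0$, and comparison with $\omega$ shows that the minimum is at most zero. Therefore
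$$
0\le4\eta(r)\le|\nu_r(\varepsilon_0-\varepsilon_1)|,\qquad \nu_r(\varepsilon_0+\varepsilon_1)=O(r).
$$
By Lemma 1, $\nu_r\to\omega$ as $r\to0$, and so $\eta(r)\to0$. ∎

To measure the energy at distances of order $\ell$ from the origin, we use
$$
K^\pm_\ell=\sum_xf(\pm x/\ell)\,\varepsilon_x,\qquad f(y)=\max(0,\,1-|y-1|).
$$

**Lemma 4.** *There are numbers $\theta_\ell\to0$ such that $K_\ell^\pm+\theta_\ell\ge0$. Moreover, $\phi(K^\pm_\ell)\to0$ as $\ell\to\infty$ for every state $\phi$ of finite energy.*

*Proof.* For these weights the sum in Eq. (4) has $O(\ell)$ terms, each with an increment of at most $1/\ell$. In all but $O(\sqrt\ell)$ of them, the argument of $\eta$ is at most $\ell^{-1/2}$. This proves the first claim and gives $\liminf\phi(K^\pm_\ell)\ge0$.

Suppose that $\phi\in\mathcal F_E$ and $\phi(K^+_{\ell_k})\ge\epsilon>0$ along a sequence with $\ell_{k+1}\ge2\ell_k$. Set
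$$
G_x=\sum_{k=m+1}^{m+n}f(x/\ell_k).
$$
Since $f(y)\le |y|$ and $f$ vanishes outside $[0,2]$, a geometric sum gives $G_x\le4$. Choose an interval $I$ containing the support of $G$ in its interior. Apply Eq. (4) to $g=5-G$ on $I$ and $g=0$ elsewhere.

The two end jumps cost $10\eta(1)$. Inside $I$ we have $g\ge1$, the increments are at most $n/\ell_{m+1}$, and the total variation is at most $2n$. The interior cost therefore vanishes as $m\to\infty$ at fixed $n$. We obtain
$$
n\epsilon\le5E+10\eta(1)\quad\text{for every }n,
$$
which is impossible. The same argument applies to $K^-_\ell$. ∎

## IV. Results for Local Quenches

### A. Quenches on the unfrustrated chain

**Theorem 1.** *Let $J_2=0$.*

*(a) For every state $\phi$ of finite energy on the infinite chain, $\phi\circ\alpha_t\to\omega$ as $t\to\infty$.*

*(b) Given $\mathcal E$, $N_S$ and $\epsilon>0$, there are $N_0$ and $T_0$ with the following property. If $N\ge N_0$ and $\rho$ is any state of the ring with $\mathrm{tr}(\rho H)\le E_0+\mathcal E$, then*
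$$
\frac1T\int_0^T\|\rho_S(t)-\omega_S\|_1\,dt\le\epsilon\qquad\text{for all }T\ge T_0. \tag{5}
$$
*In particular, $\overline{D_S}\le2\epsilon$.*

By Eq. (1), part (b) covers every local quench. The time average cannot be dropped on a ring, because of recurrences.

The main step is the next lemma. Commutator identities like Eq. (6) are familiar from the theory of time operators [19]. The difficulty here is to control the boost, which is extensive, in an arbitrary state of finite energy.

**Lemma 5.** *If $\phi$ has finite energy, $A$ is local and $n\ge2$, then*
$$
\lim_{t\to\infty}\phi\big(\alpha^{(n)}_t(\delta_{n+1}A)\big)=0 .
$$

*Proof.* Let $\phi\in\mathcal F_E$ and $X=\alpha_t^{(n)}(A)$. The $s$-derivative of $\alpha^{(n)}_{t-s}\delta_B\alpha^{(n)}_s(A)$ equals $\alpha_t^{(n)}(\delta_{n+1}A)$, since $\delta_{n+1}$ commutes with the flow. Hence
$$
\delta_BX=\alpha_t^{(n)}(\delta_BA)+t\,\alpha^{(n)}_t(\delta_{n+1}A). \tag{6}
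$$
Take $\ell=vt$, with $v$ twice a Lieb-Robinson velocity of the flow. The coefficient of $\varepsilon_x$ in $\ell(K^+_\ell-K^-_\ell)$ equals $x$ for $|x|\le\ell$, and $\sum_{|x|>\ell}|x|\,\|[\varepsilon_x,X]\|\to0$. Dividing Eq. (6) by $t$ gives
$$
\phi\big(\alpha_t^{(n)}(\delta_{n+1}A)\big)=2iv\,\phi\big([K^+_\ell-K^-_\ell,X]\big)+O(1/t). \tag{7}
$$

Next we show that $X$ adds a bounded amount of energy, uniformly in $t$. Put $\Lambda=H_I+3\ge1$ and $c_I=\|X\|+\|[H_I,X]\|$. Both $\|X\|$ and $\|\Lambda X\Lambda^{-1}\|$ are at most $c_I$. By the three-lines theorem, so is $\|\Lambda^{1/2}X\Lambda^{-1/2}\|$. This means
$$
X^\dagger\Lambda X\le c_I^2\,\Lambda .
$$
The flow commutes with $\delta_2$, so as $I$ grows to $\mathbb Z$,
$$
c_I\to c_A=\|A\|+\tfrac12\|\delta_2A\|,
$$
which does not depend on $t$. For $I'\subset I$, Eq. (2) gives $H_{I'}\le H_I+4\le2\Lambda$. Consequently
$$
\phi(X^\dagger H_{I'}X)\le2c_A^2(E+3)\quad\text{for all }I'\text{ and }t .
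$$
The same bound holds with $K^\pm_\ell$ in place of $H_{I'}$, because $f$ is an average of indicator functions of intervals.

By Lemma 4, $K=K^\pm_\ell+\theta_\ell$ is positive and $\phi(K)\to0$. The Cauchy-Schwarz inequality gives
$$
|\phi(KX)|^2\le\phi(K)\,\phi(X^\dagger KX)\to0 .
$$
Replacing $A$ by $A^\dagger$ shows that $\phi(XK)\to0$ as well. The right side of Eq. (7) therefore tends to zero. ∎

*Proof of Theorem 1(a).* Let $\nu$ be a limit point of $\phi\circ\alpha_t$ as $t\to\infty$. It has finite energy by Eq. (3). Lemma 5 with $n=2$ gives $\nu\circ\delta_3=0$.

If $\nu\circ\delta_n=0$, then $\nu$ is invariant under $\alpha^{(n)}$. Lemma 5, now applied to $\nu$, gives $\nu\circ\delta_{n+1}=0$. By induction and Lemma 2, $\nu$ is translation invariant.

The numbers $\nu(H_I)=|I|\,\nu(\varepsilon_0)$ are bounded, so $\nu(\varepsilon_0)=0$. Lemma 1 gives $\nu=\omega$, and compactness finishes the proof. ∎

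*Proof of Theorem 1(b).* Suppose that Eq. (5) fails for states $\rho_k$ with $N_k,T_k\to\infty$. Label each ring by an interval centered on $S$, and extend its states to the infinite chain by a fixed product state. Let $\mathbb P_k$ be the law of $\rho_k(t)$ for $t$ uniform in $[0,T_k]$. A subsequence converges weakly to a probability measure $\mathbb P$ on the state space.

For each $I$ and all large $k$, the closed set $\{\phi(H_I)\le\mathcal E+4\}$ has full $\mathbb P_k$-measure. Hence $\mathbb P$ is supported on $\mathcal F_{\mathcal E+4}$.

For fixed $s$ and local $A$, the Lieb-Robinson bound gives
$$
\sup_t\big|\rho_k(t+s)(A)-\rho_k(t)(\alpha_sA)\big|\to0 .
$$
Since also $s/T_k\to0$, the measure $\mathbb P$ is invariant under $\phi\mapsto\phi\circ\alpha_s$. Part (a) and dominated convergence now give
$$
\epsilon\le\int\|\phi_S-\omega_S\|_1\,d\mathbb P=\lim_{s\to\infty}\int\|(\phi\circ\alpha_s)_S-\omega_S\|_1\,d\mathbb P=0,
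$$
a contradiction. Letting $T\to\infty$ in Eq. (5) and using convexity gives $\|\overline{\rho_S}-\omega_S\|_1\le\epsilon$, and so $\overline{D_S}\le2\epsilon$. ∎

*Field quenches:* For every fixed $h$ and $N_S$, the distributions of $D_S$ and $m_S$ tend to a point mass at zero as $N\to\infty$. Ref. [6] lists its quench 5 ($J_2=0$, $N_S=3$) among those that do not equilibrate. By Theorem 1, this can only be a finite-size effect.

*A large echo with a small variance:* Let $N$ be even and let $|0\rangle$ be the singlet ground state. A field pulse on one site prepares $e^{i\vartheta\sigma_1^z}|0\rangle$, whose echo is
$$
\mathcal L(t)=|\cos^2\vartheta+C(t)\sin^2\vartheta|^2,\qquad C(t)=\langle0|\sigma^z_1(t)\sigma^z_1|0\rangle .
$$
For $z=1$ and $z=i$, the states $(1+z\sigma_1^z)|0\rangle/\sqrt2$ have bounded excitation energy. Spin-flip symmetry gives $\langle\sigma^z_1(t)\rangle=\mathrm{Re}\,[zC(t)]$ in these states. Theorem 1 then implies $\overline{|C|}\to0$.

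The distribution of $\mathcal L$ therefore tends to a point mass at $\cos^4\vartheta$. Both the subsystem and the echo equilibrate, while the effective dimension can be as close to one as we wish. This realizes the scenario of a large mean and a small variance raised in Ref. [6].

### B. Quenches near the Majumdar-Ghosh point

Now let $J_2=\frac12+\kappa$, $S=\{1,2,3,4\}$ and $V=-hS^z_S$.

**Theorem 2.** *There are constants $\kappa_0,C>0$ and a countable set $\mathcal N$ with the following property. Let $0<|h|\le\kappa_0$, $|\kappa|\le\kappa_0$ and $\kappa\notin\mathcal N$. For every sufficiently large even $N$ there is $\Delta\ne0$ such that, for all $t$,*
$$
D_S(t)\simeq\frac{3+\sqrt{21}}{16}\,|\cos\Delta t|,\qquad \mathcal L(t)\simeq\cos^2\frac{\Delta t}{2},\qquad m_S(t)\simeq0 ,
$$
*where $\simeq$ means equality up to $C(|h|+|\kappa|)$. In particular,*
$$
\overline{D_S}\simeq\frac{3+\sqrt{21}}{8\pi}=0.30\ldots
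$$

The form $|\cos\Delta t|$ appears in Ref. [6] for a two-level toy model. Here it is derived from the Hamiltonian.

*Proof.* Let $\phi_1$ be the product of singlets on $(1,2),(3,4),\dots$, and let $\phi_2$ be its translate. These states span the ground space at $\kappa=0$, which is gapped [20]. Their overlap is $s=\pm2^{1-N/2}$. We use two published results.

* The gap is stable under small translation invariant finite-range perturbations ([21], Theorem 8.3 and its extension to broken translation symmetry in Sec. 8). Thus for small $|\kappa|$ and all large even $N$, the two lowest levels are separated from the rest by at least a fixed $\gamma>0$.
* The spectral flow [22] gives a translation invariant unitary $U$ such that $\chi_j=U\phi_j$ span these two levels. For local $A$ we have $\|U^\dagger AU-A\|\le C_A|\kappa|$, and the tails of $U^\dagger AU$ decay faster than any power. Both estimates are uniform in $N$.

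*The splitting:* The vectors $\chi_2\pm\chi_1$ have momenta $0$ and $\pi$, so they are eigenvectors of $H$. Let $\Delta$ be the difference of their energies. An operator of bounded norm on half of the ring has an exponentially small matrix element between $\phi_1$ and $\phi_2$. The tail estimate then gives $\langle\chi_1|H|\chi_2\rangle\to0$, and hence $\Delta\to0$ as $N\to\infty$.

For fixed $N$, $\Delta$ is analytic in $\kappa$, since each level is simple in its momentum sector. The operator $\boldsymbol S_x\cdot\boldsymbol S_{x+2}$ has zero expectation in $\phi_1$ and $\phi_2$, and matrix element $3s/4$ between them. Therefore
$$
\Delta'(0)=\frac{3Ns}{2(1-s^2)}\ne0 .
$$
So $\Delta$ has finitely many zeros for each $N$. Let $\mathcal N$ be their union over $N$.

*The initial state:* Shift the lowest energy to zero. Let $\Pi$ project onto the two lowest levels, and put $M=S_S^z$. A two-dimensional rotation invariant space of integer spin consists of singlets, so $\Pi M\Pi=0$. Direct computation gives $M\phi_1=0$ and $\|M\phi_2\|^2=\frac12$. Hence
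$$
\|M\chi_1\|=O(|\kappa|),\qquad \|M\chi_2\|^2=\tfrac12+O(|\kappa|).
$$

Since $\|[H,M]\|$ is bounded, the expectation of $H-hM$ in the trial vector $(1+\lambda hM)\chi_2$ is
$$
-2\lambda h^2\|M\chi_2\|^2+O(\lambda^2h^2)+o(1),
$$
where $o(1)$ refers to $N\to\infty$. Fixing a small $\lambda>0$ shows that the lowest eigenvalue $E$ of $H-hM$ satisfies $E\le-ch^2$ for large $N$, with a constant $c>0$.

Now use $(H-E)\psi_0=hM\psi_0$. Applying $1-\Pi$ gives $\|(1-\Pi)\psi_0\|\le2|h|/\gamma$. Taking the overlap with $\chi_1$ gives
$$
ch^2|\langle\chi_1|\psi_0\rangle|\le|h|\,\|M\chi_1\|\,\|(1-\Pi)\psi_0\|+o(1)=O(|\kappa|h^2)+o(1).
$$
Thus $\psi_0\simeq\chi_2$ in norm, up to a phase, for large $N$.

*The evolution:* Up to a phase, and uniformly in time,
$$
\psi(t)\simeq\cos\frac{\Delta t}{2}\,\chi_2-i\sin\frac{\Delta t}{2}\,\chi_1 .
$$
This proves the claims for $\mathcal L$ and $m_S$. If $\rho^{(j)}$ is the density matrix of $\phi_j$ on $S$, it also gives
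$$
\rho_S(t)-\overline{\rho_S}\simeq\tfrac12\big(\rho^{(2)}-\rho^{(1)}\big)\cos\Delta t .
$$
The state $\rho^{(1)}$ is a pure singlet. The state $\rho^{(2)}$ has weight $3/4$ on triplets, and weight $1/4$ on a singlet whose overlap with the first has modulus $1/2$. Hence $\|\rho^{(2)}-\rho^{(1)}\|_1=(3+\sqrt{21})/8$. ∎

## V. Conclusions

Both outcomes seen in the 16-site simulations of Ref. [6] occur for arbitrarily large rings. Without frustration, every state of bounded excitation energy equilibrates locally to the ground state, on a time scale independent of the ring length. Near the Majumdar-Ghosh point, a weak field selects one dimer pattern, and the ring then tunnels between the two. The mean echo does not decide between these cases. It is close to $1/2$ in Theorem 2, and it can tend to $1/2$ in the pulse example, where the subsystem equilibrates.

Theorem 1 uses compactness and gives no explicit values of $N_0$ and $T_0$. We have also not treated other values of $J_2$, or quenches that leave a local field switched on. The gapless frustrated range $0<J_2\lesssim0.241$ will need a different argument, because the boost construction is not available there.

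## Appendix

### 1. Proof of Lemma 1

Limits of translation invariant ring ground states give existence. For uniqueness, let $\nu$ be any state with the stated properties, and let $A$ be a product of Pauli matrices on finitely many distinct sites. We compute $\nu(A)$.

*Loop representation:* For even $L$, let $Q=\sum_{x=1}^{L-1}(1-P_x)$, with largest eigenvalue $Q_{\max}$. By Eq. (2), $Q_{\max}-\nu(Q)$ is bounded in $L$. After a rotation of every second spin,
$$
1-P_x=\sum_{a,b}|aa\rangle\langle bb| .
$$
Expanding $\mathrm{tr}\,e^{\beta Q}$ gives a unit-rate Poisson process of such factors, weighted by $2^{\#\text{loops}}$ [11]. If Pauli matrices are inserted, the weight of each loop is multiplied by half the trace of the matrices, or their transposes, met along it. This number has modulus at most one.

Call the factors on odd bonds cuts and those on even bonds bridges. Euler's formula gives
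$$
\#\text{loops}=2\,\#\text{clusters}+\#\text{bridges}-\#\text{cuts}.
$$
The measure is therefore the quantum random-cluster measure with cluster weight $q=4$, cut rate $1/2$ and bridge rate $2$. Theorem 1.5 of Ref. [12] applies when $1\le q\le4$ and the ratio of bridge rate to cut rate is $q$. It states that the free and wired infinite-volume measures coincide and have no infinite cluster. In particular, all loops are finite.

Conditioned on the outside of a box, the law inside lies stochastically between the free and wired laws. In a monotone coupling, the probability of disagreement in a fixed window is at most the wired-minus-free expectation of $\#\text{bridges}-\#\text{cuts}$ in that window. These counts are dominated by Poisson variables, so the difference tends to zero as the box grows. The law in the window thus converges in total variation, uniformly in the boundary condition.

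*One insertion:* Let $w$ be the product of the half-traces along the loops through $A$. Let $a$ be the infinite-volume mean of $\mathrm{Re}\,w$, which does not depend on $\nu$. Fix a window around $A$, and call the insertion *good* if its loops stay in the window. Put $F=\mathrm{Re}\,w$ for a good insertion and $F=1$ otherwise.

Given $\epsilon>0$, choose first the window and then a box of even side $b$ around it so large that
$$
\mathbb E[F\mid\text{outside of the box}]\le a+\epsilon
$$
for every outside configuration.

*Many insertions:* Take $L=nb$ and $\beta=pb$, and tile space-time with $np$ such boxes. For $0<\lambda<1$, let $Y=\prod_{j=1}^n(1+\lambda A_j)>0$. Here the $A_j$ are even translates of $A$, spaced by $b$, one per box in a row.

Expand $\mathrm{tr}(Ye^{bQ})^p$ in loops. The loops of a good insertion meet no other insertion, so it contributes a factor $1+\lambda w$, of modulus at most $1+\lambda\,\mathrm{Re}\,w+\lambda^2$. If there are $k$ other insertions, together they contribute at most $(1+\lambda)^k$ in modulus. Conditioning on the outside of one box at a time gives
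$$
\frac{\mathrm{tr}(Ye^{bQ})^p}{\mathrm{tr}\,e^{pbQ}}\le\mathbb E\prod_{\text{boxes}}(1+\lambda F+\lambda^2)\le\zeta^{np},\qquad \zeta=1+\lambda(a+\epsilon)+\lambda^2 .
$$
Letting $p\to\infty$ yields $e^{bQ}\le\zeta^ne^{bQ_{\max}}Y^{-1}$. The logarithm is operator monotone, so
$$
\ln Y\le n\ln\zeta+b\,(Q_{\max}-Q).
$$
Apply $\nu$, divide by $n$ and let $n\to\infty$. This gives $\nu(\ln(1+\lambda A))\le\ln\zeta$. Letting $\lambda\to0$ and then $\epsilon\to0$, we find $\nu(A)\le a$. The same argument for $-A$ gives $\nu(A)\ge a$. ∎

### 2. Proof of Lemma 2

Let $A$ act on the sites $1,\dots,r$, and define
$$
R_x=\frac{1+iuP_x}{\sqrt{1+u^2}},\qquad W=R_{m-1}\cdots R_0,\qquad \Gamma^m_u(A)=WAW^{-1}.
$$
The gates $R_x$ are unitary for real $u$. As $u\to\infty$, the first $r$ of them become swaps and turn $A$ into $\tau^{-1}A$, which commutes with all later gates. Hence, uniformly in $m\ge r$,
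$$
\|\Gamma_u^m(A)-\tau^{-1}A\|=O(1/u). \tag{A1}
$$
We will continue analytically from $u=0$ to this limit.

*Differential equation:* Write $\hat R_x=1+iuP_x$ and $\hat W=\hat R_{m-1}\cdots\hat R_0$. Let $\hat W_x$ be $\hat W$ with $\hat R_x$ replaced by $P_x$. The braid relation for swaps gives
$$
P_x\hat R_{x+1}\hat R_x-\hat R_{x+1}\hat R_xP_{x+1}=P_x-P_{x+1}=\hat R_{x+1}P_x-P_{x+1}\hat R_x .
$$
Thus $P_x\hat W-\hat WP_{x+1}=\hat W_x-\hat W_{x+1}$ for $0\le x\le m-2$. Multiply by $x+1$ and sum over $x$. Using
$$
\partial_u\hat W=i\sum_x\hat W_x,\qquad \hat W_{m-1}=\frac{P_{m-1}-iu}{1+u^2}\,\hat W,
$$
we obtain a finite-volume form of the boost relation [15],
$$
\partial_uW=iGW-iWB, \tag{A2}
$$
where
$$
G=\sum_{x=0}^{m-2}(x+1)P_x+\frac{m\,P_{m-1}}{1+u^2},\qquad B=\sum_{x=1}^{m-1}xP_x .
$$

*Locality for every real $u$:* We show that the circuit does not carry information from site $0$ arbitrarily far. For gates close to a swap this is proved in Ref. [23]. For general $u$ we use the exponential light cone of linearly growing couplings, as in Ref. [24].

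An operator on site $0$ commutes with $B$. By Eq. (A2) it evolves in $u$ under the Hamiltonian $G$, whose coupling between sites $j-1$ and $j$ is at most $j$. For any operator $Z$ evolving under $G$, let $C_j(u)$ be the supremum of $\|[Z(u),Y]\|$ over $Y$ of norm one on the sites $\ge j$. The usual Lieb-Robinson recursion reads
$$
C_j(u)\le C_j(u_0)+2j\left|\int_{u_0}^uC_{j-1}(u')\,du'\right| .
$$
Suppose that $\|Z\|\le1$ and that $Z(u_0)$ acts on the sites below $k$. Iterating $k$ times gives, for $|u-u_0|\le1/16$,
$$
C_{2k}(u)\le2\binom{2k}{k}\big(2|u-u_0|\big)^k\le2^{1-k}.
$$
So $Z(u)$ is within $2^{1-k}$ of its normalized partial trace on the sites below $2k$, which again has norm at most one.

Repeat this step $p=\lceil16|u|\rceil$ times, doubling $k$ each time. Uniformly in $m$, the operator $\Gamma^m_u(\sigma_0^a)$ is then within $2^{2-k}$ of an operator on the sites below $2^pk$.

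*Analyticity:* Write
$$
R_x\sigma^a_xR_x^{-1}=\sum_{b=1}^3L_x^{ab}\sigma^b_{x+1}+(\text{an operator on site }x),
$$
where $L_x$ is a $3\times3$ matrix of operators on site $x$. The coefficient of $\sigma^b_m$ in $\Gamma_u^m(\sigma^a_0)$ is $(L_0\cdots L_{m-1})^{ab}$. By the locality estimate, $\|L_0\cdots L_{m-1}\|\to0$ for each real $u$.

This norm is submultiplicative in $m$, and $L_x$ is rational in $u$ with poles only at $\pm i$. Once the norm is below one for some $m$, it stays below one in a complex neighborhood of $u$, and so it decays exponentially there.

Now expand $\Gamma^r_u(A)$ in Pauli matrices on site $r$. This gives
$$
\|\Gamma_u^{m+1}(A)-\Gamma_u^m(A)\|\le\text{const}\cdot\|L_r\cdots L_{m-1}\|
$$
in the same neighborhood. Therefore $\Gamma_u(A)=\lim_m\Gamma^m_u(A)$ exists in norm and is analytic at every real $u$.

*Taylor series:* Each extension of the support to the right costs one power of $u$. The Taylor coefficients of $\Gamma^m_u(A)$ at $u=0$ are thus local, and independent of $m$ for large $m$. Order by order, Eq. (A2) gives
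$$
\partial_u\Gamma_u=(\delta_B+\delta_2)\Gamma_u-\Gamma_u\delta_B
$$
on local operators on the positive sites, a class that $\delta_B$ preserves. The unique formal solution with $\Gamma_0=1$ is
$$
\Gamma_u=e^{u(\delta_B+\delta_2)}e^{-u\delta_B}=\exp\left(\sum_{k\ge1}\frac{u^k}{k!}\,\delta_{k+1}\right). \tag{A3}
$$
The second equality holds because $e^{u\delta_B}\delta_2e^{-u\delta_B}=\sum_{k\ge0}u^k\delta_{k+2}/k!$ and the $\delta_n$ commute.

Let $\nu\circ\delta_n=0$ for all $n\ge3$. By Eq. (A3), the functions $\nu(\Gamma_uA)$ and $\nu(\alpha_{2u}A)$ have the same Taylor series at zero. Both are analytic on the real line, since local operators are analytic for a finite-range dynamics. They therefore agree for all real $u$, and Eq. (A1) gives
$$
\lim_{t\to\infty}\nu(\alpha_tA)=\nu(\tau^{-1}A).
$$
Translates of $\nu$ satisfy the same hypothesis, so this holds for all local $A$, and by density for all quasi-local $A$. Replacing $A$ by $\alpha_sA$ shows that $\nu\circ\tau^{-1}$ is stationary, and hence so is $\nu$. The left side then equals $\nu(A)$, which proves $\nu=\nu\circ\tau^{-1}$. ∎
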